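\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\B}{\mathcal B}
\newcommand{\F}[1]{\mathcal F(#1)}
\DeclareMathOperator{\PG}{PG}

\title{The independence number and the chromatic number of generalized Kneser graphs related to finite buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the graph on the flags of a given type of a finite building in which opposite flags are adjacent. We determine the order of magnitude of its independence number and of its chromatic number for every self-opposite type and every finite thick irreducible building of rank at least three other than those of type ${}^2E_6$. For Chevalley groups the result holds for every adjacency relation that is closed upwards in the Bruhat order, and the exponent is read off from the Weyl group. For polar spaces we compute all exponents, which solves a problem of De Beule, Heering, Mattheus and Metsch. For most types of flags in polar spaces of large order we also find the structure of the largest independent sets and the asymptotic value of the chromatic number.
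\end{abstract}

\section{Introduction}

Let $\Delta$ be a finite thick irreducible spherical building and let $J$ be a non-empty set of types that is invariant under opposition. The \emph{Kneser graph} $\Gamma_J$ has the flags of type $J$ as vertices and the pairs of opposite flags as edges. We write $\alpha$ for the independence number of a graph, $\bar\alpha$ for $\alpha$ divided by the number of vertices, and $\chi$ for the chromatic number.

Metsch \cite{Metsch} studied $\alpha$ and $\chi$ for the chambers of $\PG(3,q)$ and of generalized quadrangles, and pointed to the same problem for arbitrary $\Delta$ and $J$. For projective spaces, later results cover the chambers in even vector space dimension \cite{HLM} and the flags of the two middle types in odd dimension \cite{DMW,Heering}. For polar spaces there are results on generators \cite{PSV}, on lines \cite{MetschLines}, on next-to-maximal subspaces of hyperbolic quadrics \cite{IMM} and on flags that contain a point or a generator \cite{DMM,DHMM}. For type $F_4$ see \cite{MetschF4}. The main general tool has been the ratio bound \cite{DMM}. For most types, as we shall see, it does not give the correct order of magnitude.

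Our first theorem treats all Chevalley groups and all types at once. Let $(W,S)$ be the Coxeter system of $\Delta$, with length function $\ell$, Bruhat order $\le$ and longest element $w_0$, and let $\delta$ be the $W$-valued distance between chambers. A non-empty set $E\subseteq W\setminus\{1\}$ is \emph{admissible} if $E=E^{-1}$ and $E$ is closed upwards. In the graph $\Gamma(E)$ two chambers $x,y$ are adjacent when $\delta(x,y)\in E$. For $E_J=w_0W_{S\setminus J}$ this graph arises from $\Gamma_J$ by replacing every flag by the chambers on it, so it has the same $\bar\alpha$ and $\chi$ as $\Gamma_J$. Other choices of $E$ give, for example, the graphs whose independent sets are the $t$-intersecting families of subspaces. We call $v\in W$ \emph{slim} for $E$ if
\[
a^{-1}b\notin E\quad\text{for all } a,b\ge v .
\]

\begin{theorem}\label{mainChev}
Let $\Delta$ be the building of an untwisted Chevalley group over $\mathbb F_q$, let $E$ be admissible, and let $v$ be a slim element of smallest length $c$. Then the following holds with a constant $C$ that depends only on the root system.
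\begin{enumerate}
\renewcommand{\labelenumi}{\rm (\alph{enumi})}
\item $C^{-1}q^{-c}\le\bar\alpha(\Gamma(E))\le Cq^{-c}$.
\item $C^{-1}q^{c}\le\chi(\Gamma(E))\le\sum_{a\le v}q^{\ell(a)}$.
\item If $E=E_J$, then $h/2\le c\le h-1$, where $h$ is the Coxeter number.
\end{enumerate}
\end{theorem}

Next consider a classical polar space of rank $n\ge3$ over $\mathbb F_q$. Dimensions of subspaces are vector space dimensions. Every $(n-1)$-space lies in $q^e+1$ generators, where $e=0,\frac12,1,1,\frac32,2$ for $Q^+(2n-1,q)$, $H(2n-1,q)$, $W(2n-1,q)$, $Q(2n,q)$, $H(2n,q)$, $Q^-(2n+1,q)$, respectively. Two flags $x,y$ of type $J\subseteq\{1,\dots,n\}$ are opposite if their $j$-spaces satisfy $x_j\cap y_j^\perp=0$ for all $j\in J$. When $e=0$ we assume that $n\notin J$; the remaining types of the building $D_n$ are covered by Theorem \ref{mainChev}. Put
\[
c_j=\begin{cases}
n+e-1&\text{if } j=1,\\
2n+2e-5&\text{if } j=3 \text{ and } e<1,\\
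n-1&\text{if } j=n-1,\ e=0 \text{ and $n$ is even},\\
2n-j+e-1&\text{otherwise.}
\end{cases}
\]
In statements on polar spaces all implied constants depend only on $n$.

\begin{theorem}\label{mainPolar}
For every polar space and every type $J$ as above we have $\bar\alpha(\Gamma_J)=\Theta(q^{-c})$ and $\chi(\Gamma_J)=\Theta(q^{c})$ with $c=\min_{j\in J}c_j$.
\end{theorem}

Problem 7.2 of \cite{DHMM} asks for good asymptotic bounds when $J=\{j\}$ and $2<j<n$. For $e\ge1$ the theorem improves the ratio bound by a factor of order $q^{n-j}$, and this is best possible. The theorem also covers the generators of $H(2n-1,q)$ for odd $n\ge5$, where the order of magnitude is listed as unknown in \cite{DHMM}.

\begin{example}\label{cone}
Let $k=\max J<n$, let $P$ be a point, and let $\F P$ be the set of flags $x$ of type $J$ with $P\subseteq x_k$. Take an independent set $Y$ of flags of type $J$ of the polar space $P^\perp/P$. The \emph{cone over $Y$} consists of $\F P$ and of all flags in $P^\perp$ that miss $P$ and project to a member of $Y$. It has $|\F P|+q^k|Y|$ elements. It is independent, because a flag of $\F P$ is opposite to no flag in $P^\perp$, and two flags in $P^\perp$ that miss $P$ are opposite exactly when their projections are.
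\end{example}

For fixed $e$, $q$ and $J$, let $f_n$ and $\alpha_n$ be the values of $|\F P|$ and $\alpha(\Gamma_J)$ in rank $n$.

\begin{theorem}\label{mainExact}
Suppose that $1,n\notin J$ and $k=\max J\ge4$. If $e=0$, suppose also that $5\le k\le n-2$. Let $q$ be sufficiently large in terms of $n$.
\begin{enumerate}
\renewcommand{\labelenumi}{\rm (\alph{enumi})}
\item A maximal independent set of $\Gamma_J$ is a cone or has $O(q^{-1/2}f_n)$ elements.
\item The largest independent sets are the cones over the largest independent sets in rank $n-1$, so $\alpha_n=f_n+q^k\alpha_{n-1}$. If $e\ge1$, then $\alpha_n=\sum_{i=0}^{n-k}q^{ki}f_{n-i}$.
\item $\chi(\Gamma_J)=(1+O(q^{-1/2}))\,q^{2n-k+e-1}$.
\end{enumerate}
\end{theorem}

The stabilizer of a cone fixes $P$. Hence, for these types, large maximal independent sets have a center, as asked in Problem 7.3 of \cite{DHMM}.

The proofs place an independent set in an algebraic variety of bounded degree that is still independent, and then look at this variety from a general chamber. Linear spans of independent sets were used before in \cite{BBG,BDG}. Enlarging a subvariety of a flag variety along panels is a classical device of Demazure; see \cite{Brion} for its use on arbitrary subvarieties. The word slim is taken from the slim Bruhat ideals of \cite{KLP}. For $E=E_J$, slimness says that a Schubert class has square zero. Vanishing products of two Schubert classes are studied in \cite{HLL,MOS}.

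\textsc{Remark}. We do not treat ${}^2E_6$, and outside Theorem \ref{mainExact} we do not determine leading constants. For the exceptional groups, Theorem \ref{mainChev} reduces the exponent to a finite computation in $W$, which we do not tabulate. The exact chromatic number for the chambers of $H(4,q^2)$, left open in \cite{Metsch}, depends on the existence of spreads and remains open.

\section{Chevalley groups}\label{secChev}

This section establishes parts (a) and (c) of Theorem \ref{mainChev}. We use two standard properties of buildings \cite{AB}. If $\delta(z,x)=a$ and $\delta(z,y)=b$, then
\begin{equation}\label{triangle}
\delta(x,y)=a_1^{-1}b\ \text{ for some } a_1\le a,\qquad\text{and}\qquad \delta(x,y)\ge a^{-1}b .
\end{equation}
The first follows by induction on $\ell(a)$. The second holds because a retraction with center $z$ maps a minimal gallery from $x$ to $y$ to a possibly stammering gallery of the same type. In a finite building, $q_w$ denotes the number of chambers at distance $w$ from a given chamber.

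\begin{lemma}\label{ball}
Let $v$ be slim for $E$ in any finite thick building. For every chamber $z$, the set $X(z)=\{x\mid\delta(z,x)\le w_0v\}$ is independent in $\Gamma(E)$. Hence $\bar\alpha(\Gamma(E))\ge 1/(|W|q_v)$.
\end{lemma}
\begin{proof}
For $x,y\in X(z)$, \eqref{triangle} gives $a,b\le w_0v$ with $\delta(x,y)=a^{-1}b=(w_0a)^{-1}(w_0b)$. As $w_0a,w_0b\ge v$, this element is not in $E$. The set $X(z)$ has at least $q_{w_0v}=q_{w_0}/q_v$ elements, and there are at most $|W|q_{w_0}$ chambers.
\end{proof}

For the upper bound we use a setting that includes twisted groups. Let $G$ be a simple algebraic group over the algebraic closure $K$ of $\mathbb F_r$, and let $F$ be the Frobenius map of an $\mathbb F_r$-structure on $G$. The chambers of the building of $G(K)$ are the points of the flag variety $\B$. From now on $W$ and $\delta$ refer to this building unless we say otherwise. Put $N=\dim\B$. There is an automorphism $\sigma$ of $(W,S)$ with $\delta(Fx,Fy)=\sigma(\delta(x,y))$. The chambers of the finite building form the set $\B^F$ of fixed points, and $|\B^F|\ge r^N$. In Theorem \ref{mainChev} we have $r=q$ and $\sigma=1$. A subset of $\B$ is \emph{$E$-free} if no two of its elements have their distance in $E$.

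\begin{lemma}\label{container}
There is a constant $C_0$, depending only on the root system, with the following property. If $E$ is admissible, then every $E$-free set $X\subseteq\B^F$ lies in an $E$-free union of at most $C_0$ irreducible closed sets $Z$, each of which satisfies $F(Z)=Z$ and $|Z^F|\le C_0r^{\dim Z}$.
\end{lemma}
\begin{proof}
Here bounded means bounded in terms of the root system. Embed $\B$ in a projective space by its anticanonical bundle. This space has bounded dimension, and in suitable coordinates $F$ raises the coordinates to the $r$-th power. As $E$ is closed upwards, $R=\{(x,y)\mid\delta(x,y)\notin E\}$ is a union of closures of $G$-orbits in $\B\times\B$. The embedding and these orbit closures come from schemes over $\mathbb Z$. Therefore $\B$ and $R$ are defined by equations of bounded degree in every characteristic.

For $Y\subseteq\B$ put $Y'=\{x\mid (x,y)\in R\text{ for all }y\in Y\}$. From $X\subseteq X'$ we get $X\subseteq X''\subseteq X'=X'''$, so $X''$ is $E$-free. It is defined by equations of bounded degree. By B\'ezout's inequality \cite[Section 12.3]{Fulton}, the sum of the degrees of its irreducible components is bounded.

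If a component $Z$ satisfies $F(Z)\ne Z$, replace it by the components of $Z\cap F(Z)$. These have smaller dimension and bounded total degree, and they cover $Z^F$. After at most $N$ rounds all remaining sets are $F$-stable. Finally, a variety $Z$ of bounded degree has $O(r^{\dim Z})$ points over $\mathbb F_r$ \cite[Lemma 1]{LW}.
\end{proof}

Let $Z\subseteq\B$ be irreducible and closed. For $a\in W$ put
\[
O_a=\{z\in\B\mid \delta(z,x)=a\text{ for some }x\in Z\},
\]
and let $Z_a$ be the closure of $O_a$. The set $O_a$ is the image of a bundle of affine spaces over $Z$, so it is constructible and irreducible. We call $v\in W$ a \emph{class} of $Z$ if $Z_v=\B$ and $\ell(v)$ is the codimension of $Z$.

\begin{lemma}\label{classes}
Let $Z\subseteq\B$ be irreducible and closed.
\begin{enumerate}
\renewcommand{\labelenumi}{\rm (\alph{enumi})}
\item $Z$ has a class, and $Z_a=\B$ if and only if $a\ge v$ for some class $v$.
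\item If $F(Z)=Z$, then $\sigma$ permutes the classes of $Z$.
\item If $Z$ is $E$-free and $v,v'$ are classes of $Z$, then $a^{-1}b\notin E$ for all $a\ge v$ and $b\ge v'$. In particular every class is slim.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $s\in S$, the $s$-panels are the fibers of a $\mathbb P^1$-bundle with total space $\B$. The \emph{$s$-saturation} of an irreducible closed set is the union of the $s$-panels that meet it. It is irreducible and closed, and it either equals the given set or has dimension larger by one.

If $sa>a$, then $\delta(z,x)=sa$ holds exactly when another chamber $z'$ of the $s$-panel of $z$ satisfies $\delta(z',x)=a$. Hence $Z_{sa}$ is the $s$-saturation of $Z_a$. So $Z_a$ arises from $Z$ by saturating along any reduced word for $a$, read from the right. The subword property now shows that $Z_a\subseteq Z_b$ when $a\le b$.

Suppose that $Z_a=\B$, which is the case for $a=w_0$. Delete from a reduced word for $a$ all letters whose saturation step changes nothing. The number of remaining letters is the codimension of $Z$. The remaining word is reduced, since $Z_u$ is already $s$-saturated when $su<u$. Its product is a class $v\le a$.

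(b) We have $F(Z_a)=Z_{\sigma(a)}$.

(c) The dense constructible sets $O_a$ and $O_b$ share a chamber. By \eqref{triangle} there exist $x,y\in Z$ with $\delta(x,y)\ge a^{-1}b$. As $E$ is closed upwards, $a^{-1}b\notin E$.
\end{proof}

We also need a description of opposition by weights. Let $\lambda\ne0$ be a dominant weight with $w_0\lambda=-\lambda$, and put $E_\lambda=\{w\mid w\lambda=-\lambda\}$. If $\lambda$ is the sum of the fundamental weights belonging to $J$, then $E_\lambda=E_J$. The Bruhat order $\preceq$ on $W\lambda$ is generated by the relations $\mu\prec s_\beta\mu$, where $\beta$ is a positive root with $(\mu,\beta)>0$. It is reversed by $\mu\mapsto-\mu$, and $v\lambda\preceq\nu$ holds if and only if $\nu=b\lambda$ for some $b\ge v$. Each $\mu\in W\lambda$ equals $v\lambda$ for a unique shortest $v$, whose length is the number of positive roots $\beta$ with $(\mu,\beta)<0$. Since $a^{-1}b\in E_\lambda$ means $b\lambda=-a\lambda$, we obtain
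\begin{equation}\label{slimweight}
v\text{ is slim for }E_\lambda\iff v\lambda\not\preceq-v\lambda .
\end{equation}
In particular, $v$ is slim if $(v\lambda,\theta)<0$ for some dominant vector $\theta$.

\begin{proof}[Proof of Theorem \ref{mainChev} (a) and (c)]
(a) The lower bound is Lemma \ref{ball}. By Lemma \ref{classes}, every set $Z$ in Lemma \ref{container} has codimension at least $c$. So an independent set has at most $C_0^2q^{N-c}$ elements.

(c) Write $E_J=E_\lambda$, let $\beta$ be a simple root with $(\lambda,\beta)>0$, and let $\theta$ be the dominant root in $W\beta$. The height of a positive root that is not dominant can be raised by a simple reflection, and heights are at most $h-1$. Hence $\theta=u\beta$ with $\ell(u)\le h-2$. Then $(us_\beta\lambda,\theta)<0$, so $us_\beta$ is slim and $c\le h-1$.

Split $S$ into two sets of commuting generators with products $b_1$ and $b_2$. The alternating product of $h$ such factors, starting with either one, is a reduced expression for $w_0$ \cite[Ch.~V, \S6, Ex.~2]{Bourbaki}. Assume that $2c+1\le h$, and choose the numbering so that $b_1$ contains the first letter of a reduced word for $v$. Let $a=b_1b_2\cdots$ have $c$ factors and let $b=b_2b_1\cdots$ have $h-c\ge c+1$ factors. Then $a,b\ge v$ and $a^{-1}b=w_0\in E$, a contradiction.
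\end{proof}

\textsc{Remark}. If $\lambda$ is a root, then \eqref{slimweight} says that $v$ is slim exactly when $v\lambda$ is negative. For the root subgroups of $E_8(q)$, for instance, this gives $c=29$.

\section{Polar spaces}\label{secPolar}

Our next aim is the statement on $\bar\alpha$ in Theorem \ref{mainPolar}. We call $j$ \emph{regular} if $4\le j\le n-1$ and, in case $e=0$, also $j\le n-2$. Exponents in vectors denote repeated entries. For $\mu\in\{0,\pm1\}^n$ put
\[
L_e(\mu)=|\{a<b\mid\mu_a<\mu_b\}|+|\{a<b\mid\mu_a+\mu_b<0\}|+e\,|\{a\mid\mu_a<0\}|.
\]
Let $\varepsilon_1,\dots,\varepsilon_j$ be the non-zero entries of $\mu$ in their order, and let $S_p=\varepsilon_1+\dots+\varepsilon_p$. Sorting the pairs in the definition shows that $L_e(\mu)$ is the sum of the following contributions:
\begin{itemize}
\item each $\varepsilon_p=-1$ contributes $j-p+e$;
\item each zero that is preceded by exactly $p$ non-zero entries contributes $j-S_p$.
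\end{itemize}

\begin{lemma}\label{length}
Let $e\in\{0,1,2\}$, and let $\mu$ have $j$ non-zero entries, where $j<n$ if $e=0$. If some partial sum of $\mu$ is negative, then $L_e(\mu)\ge c_j$. For regular $j$, equality implies that $\mu=(-1,1^{j-1},0^{n-j})$.
\end{lemma}
\begin{proof}
Put $t=n-j$, so $t+e\ge1$. Let $2a-1$ be the first index $p$ with $S_p<0$. Exactly $a$ of $\varepsilon_1,\dots,\varepsilon_{2a-1}$ are negative, and $S_p\le\max\{a-1,j-2a\}$ for all $p$. Hence
\[
L_e(\mu)\ge f(a):=t\min\{2a,\,j-a+1\}+a\Bigl(j+e-\frac{3a-1}2\Bigr).
\]
If $j\le2$, then $a=1$ and $f(1)=c_j$. Let $j\ge3$. Then $f(1)=2n-j+e-1\ge c_j$. The function $f$ is concave, and $1\le a\le m:=\lceil j/2\rceil$. We have
\[
f(m)-f(1)=\begin{cases}(m-2)t+(m-1)\bigl(e+\frac{m-4}2\bigr)&\text{if $j$ is odd},\\[2pt]
(m-1)\bigl(t+e+\frac{m-2}2\bigr)&\text{if $j$ is even.}\end{cases}
\]
For $j=3$ this gives $f(m)=2n+2e-5\ge c_3$. For $j\ge4$ the difference is positive, except that it vanishes for $(j,t,e)=(5,1,0)$. This proves the bound. If $j$ is regular and equality holds, then $a=1$ and each of the $t\ge1$ zeros contributes exactly $2$. This forces $\varepsilon_2=\dots=\varepsilon_j=1$ and places all zeros at the end.
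\end{proof}

For symplectic spaces and quadrics we have $r=q$, and $G$ has type $C_n$, $B_n$, $D_n$ (for $e=0$) or $D_{n+1}$ (for $e=2$). We use the standard coordinates for the roots. Opposition of $j$-spaces is described by $\lambda_j=(1^j,0,\dots,0)$. For $e=2$, the map $\sigma$ changes the sign of the last coordinate.

\begin{lemma}\label{quadrics}
Let $e\in\{0,1,2\}$, and let $j<n$ if $e=0$. Let $Z\subseteq\B$ be irreducible, closed and $F$-stable, and suppose that no two of its chambers have opposite $j$-spaces. Then $Z$ has codimension at least $c_j$. If equality holds and $j$ is regular, then every class $v$ of $Z$ satisfies $v\lambda_j=(-1,1^{j-1},0,\dots,0)$.
\end{lemma}
\begin{proof}
Let $v$ be a class and $\mu=v\lambda_j$. Lemma \ref{classes} gives $\mu\not\preceq-\mu$ and $\mu\not\preceq-\sigma\mu$. Each of the following operations moves a vector upwards in the order $\preceq$:
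\begin{enumerate}
\renewcommand{\labelenumi}{\rm (\roman{enumi})}
\item negating an entry $1$ together with a later entry $-1$;
\item negating two entries $1$;
\item negating a single entry $1$, where in type $D$ we require that some later entry is zero.
\end{enumerate}
In type $D$ the last operation is $(1,0)\prec(0,1)\prec(-1,0)$; the others are single reflections. If a vector has no negative partial sum, match each $-1$, from left to right, with the nearest earlier unmatched $1$. The whole vector can then be negated by these operations in types $B$ and $C$. In type $D$ this is possible if the number of non-zero entries is even, or if an unmatched $1$ precedes a zero.

Case 1. Let $e=1$. Then $\mu$ has a negative partial sum and $\ell(v)\ge L_1(\mu)$, so Lemma \ref{length} applies.

Case 2. Let $e=0$, so $\ell(v)\ge L_0(\mu)$. By Lemma \ref{length} we may assume that $\mu$ has no negative partial sum. Then $j$ is odd and every $1$ before the last zero is matched. Therefore some initial segment of $\mu$ has sum zero and contains all $t=n-j$ zeros. Let it have $2a$ non-zero entries, where $0\le a\le(j-1)/2$. Then
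\[
L_0(\mu)\ge g(a):=t(j-a)+a\Bigl(j-\frac{3a+1}2\Bigr).
\]
The function $g$ is concave, and $g(\frac{j-1}2)=f(\frac{j+1}2)$ with $f$ as in the previous proof. This value is at least $c_j$, and larger for regular $j$. The other end value is $g(0)=tj$. It equals $c_j$ if $j=1$ or $t=1$, and it is at least $2t+1=c_3$ if $j=3$. If $j\ge5$ and $t\ge2$, then it exceeds $2t+j-1=c_j$.

Case 3. Let $e=2$ and write $\mu=(\mu',\mu_{n+1})$. Assume that $\mu'$ has no negative partial sum. If $\mu_{n+1}=0$ or $j$ is even, then $\mu$ has none either, and the operations give $\mu\preceq-\mu$. Otherwise $\mu'$ has an even number of non-zero entries, and they give $\mu\preceq(-\mu',\mu_{n+1})=-\sigma\mu$. Both are impossible, so $\mu'$ has a negative partial sum.

If $\mu_{n+1}=0$, then $\ell(v)\ge L_0(\mu)=L_2(\mu')$ and Lemma \ref{length} applies. Otherwise $j\ge2$ and $\ell(v)\ge L_0(\mu)=L_1(\mu')+n-j+1$. Lemma \ref{length} with $e=1$ shows that $L_1(\mu')\ge n$, with strict inequality for $j\ge3$. Hence $\ell(v)\ge 2n-j+1=c_j$, with strict inequality for $j\ge3$.
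\end{proof}

For a hermitian polar space in dimension $d\in\{2n,2n+1\}$ we have $r=\sqrt q$ and $G=\mathrm{SL}_d$. Here $\B$ consists of the full flags $x_1\subset\dots\subset x_{d-1}$ of $K^d$, and $(Fx)_i=x_{d-i}^\perp$. Opposition of $j$-spaces becomes the condition $x_j\cap y_{d-j}=y_j\cap x_{d-j}=0$, with weight $\lambda_j=(1^j,0^{d-2j},(-1)^j)$. If $\delta(z,x)\lambda_j=\mu$, then there is a basis $e_1,\dots,e_d$ with
\begin{equation}\label{basis}
z_i=\langle e_1,\dots,e_i\rangle,\qquad x_j=\langle e_i\mid\mu_i=1\rangle,\qquad x_{d-j}=\langle e_i\mid\mu_i\ge0\rangle .
\end{equation}
If $v\lambda_j=\mu$, then $\sigma(v)\lambda_j=\mu^*:=(-\mu_d,\dots,-\mu_1)$.

\begin{lemma}\label{hermitian}
Let $e\in\{\frac12,\frac32\}$. Let $Z\subseteq\B$ be irreducible, closed and $F$-stable with $y_j\cap x_{d-j}\ne0$ for all $x,y\in Z$. Then $Z$ has codimension at least $2c_j$. If equality holds and $j$ is regular, then every class $v$ of $Z$ satisfies $v\lambda_j=(-1,1^{j-1},0^{d-2j},(-1)^{j-1},1)$.
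\end{lemma}
\begin{proof}
Note that $2c_1=2\lceil d/2\rceil-1$, that $2c_3=2d-8$ for even $d$, and that $2c_j=2d-2j-1$ in all other cases.

Let $v$ be a class, put $\mu=v\lambda_j$, and let $m_1<\dots<m_j$ be the places of the entries $-1$ of $\mu$. The $a$-th entry $1$ of $\mu^*$ has place $d+1-m_{j+1-a}$. Assume that this is at most $m_a$ for all $a$. Then there is $b\ge\sigma(v)$ such that $b\lambda_j$ has its entries $1$ at the places $m_a$. By Lemma \ref{classes} there exist $z\in\B$ and $x,y\in Z$ with $\delta(z,x)=v$ and $\delta(z,y)=b$. By \eqref{basis}, a vector of $z_i\setminus z_{i-1}$ can lie in $y_j$ only if $i$ is one of the $m_a$, and in $x_{d-j}$ only if it is not. So $y_j\cap x_{d-j}=0$, a contradiction. Hence $m_a+m_{j+1-a}\le d$ for some $a$.

Let $\tau_a$ and $\zeta_a$ be the numbers of entries $1$ and $0$ after the $a$-th entry $-1$ of $\mu$, and put $\rho_a=\tau_a+\zeta_a=d-m_a-(j-a)$. Define $\tau'_a$, $\zeta'_a$, $\rho'_a$ in the same way for $\mu^*$. All these sequences are non-increasing. Applying the above to $v$ and to $\sigma(v)$, we find $a$ and $a'$ with
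\begin{equation}\label{rows}
\rho_a+\rho_{j+1-a}\ge d-j+1,\qquad \rho'_{a'}+\rho'_{j+1-a'}\ge d-j+1 .
\end{equation}
We have $\ell(v)\ge I$, where $I$ is the number of \emph{inversions}, that is, of pairs $i<i'$ with $\mu_i<\mu_{i'}$. There are $\rho_a$ inversions that start at the $a$-th entry $-1$, and $\rho'_a$ that end at the $a$-th last entry $1$. For $j=1$ we get $I\ge\rho_1+\rho_1'-1\ge2c_1$.

Let $j\ge2$. By \eqref{rows}, the numbers $\xi=\rho_1+\rho_2-(d-j+1)$ and $\xi'=\rho'_1+\rho'_2-(d-j+1)$ are non-negative. Let $t\le4$ be the number of inversions that start at one of the first two entries $-1$ and end at one of the last two entries $1$. Let $u$ be the number of inversions that do neither. Then
\begin{equation}\label{count}
I=2d-2j-1+(3-t)+\xi+\xi'+u .
\end{equation}
This settles the case that $j=3$ and $d$ is even. It also settles $j=2$ unless $t=4$, and then $I\ge4+2(d-4)>2c_2$. If $j=3$, $d$ is odd and $a=2$, then $2\rho_2\ge d-1$, so $\xi\ge1$ and we are done. The same applies if $a'=2$.

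In all remaining cases both inequalities in \eqref{rows} involve an index that is at least $3$. Hence $\xi\ge\rho_2-\rho_3$ and $\xi'\ge\rho'_2-\rho'_3$. Also $u\ge\zeta_3+\zeta_3'+\max\{\tau_3-2,0\}$. Therefore
\begin{equation}\label{excess}
\xi+\xi'+u\ge\zeta_2+\zeta'_2+(\tau_2-\tau_3)+(\tau'_2-\tau'_3)+\max\{\tau_3-2,0\}.
\end{equation}
Suppose that $t=4$. Then $\tau_2\ge2$ and $\zeta_2+\zeta_2'\ge d-2j$. The last three terms of \eqref{excess} do not all vanish, since $\tau_2=\tau_3=2$ implies $\tau'_2\ge3>\tau'_3$. So $I\ge2c_j+d-2j$, which exceeds $2c_j$ for regular $j$.

Suppose that $t\le3$. Then \eqref{count} gives $I\ge2c_j$. Equality requires $t=3$ and $\xi=\xi'=u=0$. In this case $\tau_2=\tau'_2=1$, and \eqref{excess} gives $\zeta_2=\zeta'_2=0$. Thus $\rho_2=\rho'_2=1$ and $\rho_1=\rho'_1=d-j$, which describes the vector in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainPolar} for $\bar\alpha$]
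Let $X$ be the set of chambers on the flags of an independent set. Apply Lemma \ref{container} with $E=\bigcap_{j\in J}E_{\lambda_j}$, and let $Z$ be one of the resulting sets. The irreducible variety $Z\times Z$ is covered by the closed sets on which the $j$-spaces are not opposite, $j\in J$. So it lies in one of them. In the hermitian case we split each of these sets according to the two conditions $y_j\cap x_{d-j}\ne0$ and $x_j\cap y_{d-j}\ne0$. Hence $Z$ satisfies the hypothesis of Lemma \ref{quadrics} or \ref{hermitian} for some $j\in J$. It follows that $|X|\le C_0^2r^Nq^{-c}$.

For the lower bound we use the Weyl group of the finite building, which has type $B_n$ for $e>0$ and $D_n$ for $e=0$. The shortest $v$ with $v(1^j,0^{n-j})=\mu$ satisfies $q_v=q^{L_e(\mu)}$. In the four cases of the definition of $c_j$, take for $\mu$ the vectors
\[
(0^{n-1},-1),\qquad(1,0^{n-3},-1,-1),\qquad(0,1^{n-1}),\qquad(-1,1^{j-1},0^{n-j}).
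\]
Then $L_e(\mu)=c_j$, and we claim that $\mu\not\preceq-\mu$. For all but the third vector this holds because a partial sum is negative. For the third, the first entry would stay zero along a chain from $\mu$ to $-\mu$. The chain would therefore only use reflections of $D_{n-1}$, and these cannot produce the odd number $n-1$ of entries $-1$.

So $v$ is slim for opposition of $j$-spaces, and hence for $E_J$ when $j\in J$. Choosing $j$ with $c_j=c$, we obtain a slim element with $q_v=q^c$, and Lemma \ref{ball} finishes the proof.
\end{proof}

\section{A stability result for polar spaces}

We now turn to parts (a) and (b) of Theorem \ref{mainExact}, and we keep its hypotheses. They imply that $k$ is regular and that $c=c_k<c_j$ for all other $j\in J$.

\begin{lemma}\label{rigid}
Let $Z\subseteq\B$ be irreducible, closed and $F$-stable, and suppose that no two of its chambers have opposite flags of type $J$. Suppose that $Z$ has codimension $c$, or $2c$ in the hermitian case. Then there is a point $P$ of the finite polar space such that $Z$ contains all chambers on the flags of $\F P$.
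\end{lemma}
\begin{proof}
As in the previous proof, Lemma \ref{quadrics} or \ref{hermitian} applies for some $j\in J$, and the codimension forces $j=k$. So every class $v$ satisfies $v\lambda_k=\mu$, where $\mu$ is the vector given in that lemma. For $\nu\in W\lambda_k$ let $\Omega_\nu$ be the union of the sets $O_a$ with $a\lambda_k=\nu$. By Lemma \ref{classes}, $\Omega_\nu$ is dense if and only if $\mu\preceq\nu$, and this implies $\nu_1=-1$. By \eqref{triangle}, $\Omega_\mu\cap\Omega_{-\mu}=\emptyset$.

Case 1. The polar space is hermitian.

Let $D$ be the set of points of $\PG(d-1,K)$ that lie in $x_{d-k}$ for some $x\in Z$. It is irreducible and closed. By \eqref{basis}, $z_1\in D$ holds only if $z\in\Omega_\nu$ for some $\nu$ with $\nu_1\ne-1$. Hence $\dim D\le d-2$.

As $\mu$ begins with $(-1,1,1)$, a class has the form $v=s_1s_2u$, where $\ell(u)=\ell(v)-2$ and $u\lambda_k$ begins with $(1,1,-1)$. Two saturations turn $Z_u$ into $\B$, so $O_u$ has codimension at most two. For $z\in O_u$ the line $z_2$ lies in $D$. Thus $D$ contains a family of lines of dimension at least $2d-6$. The pairs of distinct points on these lines form a subset of $D\times D$ of dimension at least $2d-4$. So $\dim D=d-2$, and two general points of $D$ are joined by a line in $D$. This means that $D$ is a hyperplane $H$.

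Put $P=H^\perp$. Since $F(Z)=Z$, all $x\in Z$ satisfy $P\subseteq x_k$ and $x_{d-k}\subseteq H$. These conditions define an irreducible set of codimension $2d-3-2(k-1)=2c$, so this set is $Z$. As $Z$ determines the flag $(P,H)$, this flag is fixed by $F$. Hence $P$ is a point of the finite polar space, and the claim follows.

Case 2. The polar space is symplectic or a quadric.

For even $q$ we replace $W(2n-1,q)$ by the isomorphic space $Q(2n,q)$. Let $Q$ be the variety of points of the polar space over $K$, and let $D$ be the union of the sets $x_k^\perp\cap Q$ with $x\in Z$. As $k$ is regular, each set $x_k^\perp\cap Q$ is irreducible and spans $x_k^\perp$. So $D$ and $\tilde D=\{z\in\B\mid z_1\in D\}$ are irreducible and closed. The set $\tilde D$ is the union of the $\Omega_\nu$ with $\nu_1\ne-1$, and hence $\tilde D\ne\B$.

We first show that a general line of the polar space meets $D$ in exactly one point. An $s_1$-panel consists of chambers that differ only in their point. Fix such a panel and $x\in Z$. If $\delta(z,x)\lambda_k$ has distinct first two entries for a chamber $z$ of the panel, then one chamber of the panel gives a vector $\nu$ with $\nu_1>\nu_2$, and all others give $s_1\nu$. Operation (iii) in the proof of Lemma \ref{quadrics} shows that
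\[
\mu=(-1,1,1^{k-2},0,\dots,0)\preceq(-1,1,(-1)^{k-2},0,\dots,0)=-s_1\mu .
\]
So a general $s_1$-panel meets $\Omega_\mu$ and $\Omega_{-s_1\mu}$. It therefore meets $\Omega_{-\mu}$ and contains a chamber $z\in\Omega_{s_1\mu}$. All its chambers other than $z$ lie in $\Omega_\mu$, so $z$ is its only chamber in $\Omega_{-\mu}$. It follows that $\Omega_{-\mu}$ has dimension $N-1$ and is dense in $\tilde D$. Then $\tilde D\setminus\Omega_{-\mu}$ has dimension at most $N-2$ and misses a general panel. This proves the assertion on general lines.

Next we show that some line of the polar space meets the hypersurface $D$ transversally at a smooth point. For a quadric this holds because the lines on a point span its tangent space in $Q$. In the symplectic case, with form $\omega$, the differential form $\omega(X,dX)$ would otherwise vanish on the smooth part of the affine cone over $D$. Its exterior derivative $2\omega$ would then vanish on a subspace of dimension $2n-1$, which is impossible for odd $q$.

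The pairs $(p,L)$, where $L$ is a line of the polar space and $p\in D\cap L$, form an irreducible variety of the same dimension as the variety of lines. Transversality holds on a non-empty open subset of it. Hence a general line meets $D$ transversally, and so with intersection number one. Every irreducible hypersurface of $Q$ is cut out by a single form, and it follows that $D$ is cut out by a linear form $\varphi$.

For $x\in Z$ the form $\varphi$ vanishes on $x_k^\perp$, so $\ker\varphi=P^\perp$ for a point $P\subseteq x_k$. Distinct points of $Q$ have distinct tangent hyperplanes, so $P$ does not depend on $x$. The set $\{x\in\B\mid P\subseteq x_k\}$ is irreducible of codimension $\dim Q-(k-1)=c$, and hence it equals $Z$. Finally $F(Z)=Z$ implies $F(P)=P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainExact} (a) and (b)]
Let $V_n$ be the vertex set of $\Gamma_J$. Counting the pairs $(P,x)$ with $x\in\F P$ gives
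\begin{equation}\label{pencil}
\frac{|V_n|}{f_n}=\frac{(q^n-1)(q^{n+e-1}+1)}{q^k-1}=(1+O(q^{-1}))\,q^c .
\end{equation}

(a) Let $X$ be a maximal independent set, and apply Lemma \ref{container} to the chambers on its flags. If none of the sets $Z$ has the codimension in Lemma \ref{rigid}, then all have larger codimension, and $|X|=O(r^{-1}q^{-c}|V_n|)=O(q^{-1/2}f_n)$. Otherwise, since the union of the sets $Z$ is $E$-free, there is a point $P$ such that no flag of $X$ is opposite to a flag of $\F P$.

Assume that some $x\in X$ has $x_k\not\subseteq P^\perp$. Choose a $k$-space $y_k$ on $P$ such that $y_k/P$ is opposite to the projection of $x_k\cap P^\perp$ in $P^\perp/P$. Then $y_k$ is opposite to $x_k$. Choosing nested complements $y_j$ of the subspaces $x_j^\perp\cap y_k$ in $y_k$, we obtain a flag of $\F P$ opposite to $x$, a contradiction. So all flags of $X$ lie in $P^\perp$. Those that miss $P$ project to an independent set $Y$, and by maximality $X$ is the cone over $Y$.

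(b) A largest independent set has at least $f_n$ elements, so it is a cone by (a). Example \ref{cone} now gives the classification and the recursion. For $e\ge1$ the recursion applies in all ranks from $n$ down to $k+1$. In rank $m\ge3$ with $e\ge1$, Theorem 3.15 of \cite{DMM} states that $\bar\alpha(\Gamma_J)\le1/(q^{m+e-1}+1)$. For $m=k$ the set $\F P$ attains this bound. Hence $\alpha_k=f_k$, and the formula follows.
\end{proof}

\section{The chromatic numbers}

It remains to prove the statements on $\chi$. One coloring provides all upper bounds.

\begin{example}\label{coloring}
Let $v$ be slim for $E$ in a finite thick building, and put $u=w_0v^{-1}w_0$. Then $w_0=u\cdot w_0v$, and the lengths of the two factors add up to $\ell(w_0)$. Fix a chamber $z_0$. For every chamber $x$, the subword property gives $\delta(z_0,x)=ab$ with $a\le u$, $b\le w_0v$ and $\ell(ab)=\ell(a)+\ell(b)$. So some chamber $z$ on a minimal gallery from $z_0$ to $x$ satisfies $\delta(z_0,z)=a$ and $x\in X(z)$. Hence the independent sets $X(z)$ with $\delta(z_0,z)\le u$ cover all chambers, and
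\[
\chi(\Gamma(E))\le\sum_{a\le u}q_a=\sum_{a\le v}q_a .
\]
\end{example}

\begin{proof}[Proof of the remaining parts of Theorems \ref{mainChev}, \ref{mainPolar} and \ref{mainExact}]
Every graph satisfies $\chi\ge1/\bar\alpha$. Together with Theorem \ref{mainChev} (a) and Example \ref{coloring}, this proves Theorem \ref{mainChev} (b).

For polar spaces we found in Section \ref{secPolar} a slim element with $q_v=q^c$. Since $q_a\le q^{c-1/2}$ for $a<v$, we get $\chi(\Gamma_J)\le(1+O(q^{-1/2}))q^c$. This completes the proof of Theorem \ref{mainPolar}.

Under the hypotheses of Theorem \ref{mainExact}, the exponent that Theorem \ref{mainPolar} assigns to $J$ in rank $n-1$ is at least $c-3$. Also $|V_{n-1}|=O(q^{-2k}|V_n|)$. Therefore $q^k\alpha_{n-1}=O(q^{3-k-c}|V_n|)=O(q^{-1}f_n)$. Part (b) and \eqref{pencil} now give $\chi(\Gamma_J)\ge|V_n|/\alpha_n=(1+O(q^{-1}))q^c$, which proves part (c).
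\end{proof}

\textsc{Remark}. In general $\chi/q^c$ does not tend to $1$. Consider the point-plane flags of $\PG(3,q)$, where $c=3$. For a chamber $(P_0,L_0,\pi_0)$, the flags $(P,\pi)$ with $P=P_0$ or $\pi=\pi_0$ or $P\subseteq L_0\subseteq\pi$ form an independent set \cite{BBG}. Fix a line $M$, and mark $a$ of its points and $a$ of the planes on it. Let $A$ consist of the $aq^2$ points off $M$ in marked planes, and let $B$ consist of the $aq^2$ planes that meet $M$ exactly in a marked point. The incidence graph between $A$ and $B$ is regular, so it has a perfect matching. Hence $aq^2$ independent sets cover the flags with $P\in A$ or $\pi\in B$. Another $q+1$ cover those with $P\subseteq M$ or $M\subseteq\pi$. For every remaining flag, the line joining $P$ to $\pi\cap M$ is one of the $q(q+1-a)^2$ lines other than $M$ that pass through an unmarked point of $M$ and lie in an unmarked plane on $M$. With $a=\lfloor q/2\rfloor$ we obtain $\chi\le\frac34q^3+O(q^2)$.

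\end{document}
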